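# A short proof of equidistribution for a point scatterer on a three-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yesha proved that all new eigenfunctions of a point scatterer on the standard three-torus equidistribute in configuration space. He also proved that almost all of them do so on certain Diophantine tori. We prove each theorem in about a page. Our proof of the second theorem is elementary and removes the Diophantine hypothesis.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R^3/2\pi\mathcal L_0$ be a flat torus, with normalized volume measure $\mu$, and let $\mathcal L$ be the lattice dual to $\mathcal L_0$. The distinct Laplace eigenvalues and their multiplicities are

$$\mathcal N=\{|\xi|^2:\xi\in\mathcal L\}=\{0=n_0<n_1<\cdots\},\qquad r(n)=\#\{\xi\in\mathcal L:|\xi|^2=n\}.$$

A point scatterer at $x_0$ is a nontrivial self-adjoint extension of $-\Delta$ restricted to $C_c^\infty(\mathbb T\setminus\{x_0\})$. These extensions are indexed by $\phi\in(-\pi,\pi)$. After a translation we may take $x_0=0$.

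We use the standard description of the spectrum [CdV, RU]. The new eigenvalues interlace with $\mathcal N$: we have $\lambda_0<0$ and

$$n_{j-1}<\lambda_j<n_j\qquad(j\ge1).\tag{1}$$

The new eigenfunctions, normalized in $L^2(\mu)$, are the Green's functions $g_{\lambda_j}$, where for real $\lambda\notin\mathcal N$

$$g_\lambda(x)=\frac1{A_\lambda}\sum_{\xi\in\mathcal L}\frac{e^{i\xi\cdot x}}{|\xi|^2-\lambda},\qquad A_\lambda=\Big(\sum_{n\in\mathcal N}\frac{r(n)}{(n-\lambda)^2}\Big)^{1/2}.$$

A sequence of these functions *equidistributes* if $\int f|g_\lambda|^2d\mu\to\int f\,d\mu$ for every continuous $f$, and hence for every Riemann integrable $f$. Since trigonometric polynomials are dense in $C(\mathbb T)$, this is equivalent to

$$M_\zeta(\lambda):=\int_{\mathbb T}e^{i\zeta\cdot x}|g_\lambda(x)|^2\,d\mu(x)\longrightarrow0\qquad\text{for each }\zeta\in\mathcal L\setminus\{0\}.$$

Note that $|M_\zeta(\lambda)|\le1$. Implied constants below depend only on $\mathcal L$, $\zeta$ and $\varepsilon$.

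### Previous results

Rudnick and Ueberschär [RU] proved equidistribution along a density-one subsequence in dimension two. In dimension three, Yesha [Y1, Theorems 1.1 and 1.3] proved the following for each fixed $\phi$.

* **(A)** If $\mathcal L_0=\mathbb Z^3$, the whole sequence $(g_{\lambda_j})$ equidistributes.
* **(B)** Let $\mathcal L_0=a\mathbb Z\times b\mathbb Z\times c\mathbb Z$, with $a^{-2},b^{-2},c^{-2}$ linearly independent over $\mathbb Q$. Suppose that one of $b^2/a^2$, $c^2/a^2$, $c^2/b^2$ is an irrational of finite type. Then a density-one subsequence equidistributes.

Yesha later proved density-one equidistribution in phase space on the standard torus [Y2], reusing the proof of (A). In [Y3] he extended (A) to shrinking balls of radius greater than $\lambda^{-1/12+\varepsilon}$. We do not treat these two refinements. All three papers work with approximations of $g_\lambda$ by renormalized truncations to a short spectral window. The recent work of Verdasco [V] on invariance of semiclassical measures follows the same broad strategy. I know of no proofs of (A) or (B) other than Yesha's.

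### Results

**Theorem 1.** *Let $\mathcal L=\mathbb Z^3$, $\zeta\in\mathbb Z^3\setminus\{0\}$ and $\varepsilon>0$. For all real $\lambda\ge1$ outside $\mathcal N$,*

$$|M_\zeta(\lambda)|\ll\lambda^{-1/12+\varepsilon}.$$

*In particular, (A) holds for every $\phi$.*

**Theorem 2.** *Let $\mathcal L\subset\mathbb R^3$ be any lattice, let $\zeta\in\mathcal L\setminus\{0\}$, and let $(\lambda_j)$ be any sequence satisfying (1). As $J\to\infty$,*

$$\sum_{j=1}^J|M_\zeta(\lambda_j)|\ll n_J^{4/3}\log^2n_J.$$

*If the multiplicities $r(n)$ are bounded, then a density-one subsequence of $(g_{\lambda_j})$ equidistributes.*

The linear independence in (B) gives $r(n)\le8$, because $|\xi|^2$ then determines the coordinates of $\xi$ up to sign. So Theorem 2 contains (B), without the finite type hypothesis.

### What is new

The main contribution is the two proofs. The exponent $1/12$ is the one obtained by optimizing the parameter in [Y1], so the shorter argument loses nothing.

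The proof of (A) in [Y1] uses three approximation lemmas, upper and lower bounds for $r(n)$, and a case analysis with eight auxiliary sums. It also counts lattice points in spherical strips by factoring ideals in imaginary quadratic fields. We instead group the terms of $M_\zeta$ by the pair $(m,n)=(|\xi|^2,|\xi+\zeta|^2)$ and bound each group by a product $v(m)v(n)$. One harmonic sum then controls every group but one. The only result we quote is the classical Gauss–Siegel lower bound for $r(n)$, which [Y1, Y2, Y3] also quote.

The proof of (B) in [Y1] uses Hlawka's remainder in Weyl's law and three successive density-one selections. It also counts close pairs of eigenvalues, using the divisor bound and the Erdős–Turán inequality. We replace these with one consequence of interlacing, inequality (8) below, and Cauchy–Schwarz.

We keep the reduction to Fourier modes and the discarding of long spectral gaps from [RU, Y1]. From [Y1] we also keep the lower bound (5), the special role of the nearest eigenvalue, and the observation about powers of $4$. Averaging over the spectrum before estimating is in the spirit of [MR].

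## 2. A common starting point

For $n\in\mathcal N$ put

$$u_\lambda(n)=\frac1{A_\lambda|n-\lambda|},\qquad\text{so that}\qquad\sum_{n\in\mathcal N}r(n)\,u_\lambda(n)^2=1.\tag{2}$$

By Parseval's identity,

$$M_\zeta(\lambda)=\frac1{A_\lambda^2}\sum_{\xi\in\mathcal L}\frac1{(|\xi|^2-\lambda)(|\xi+\zeta|^2-\lambda)}.$$

Suppose that $0<\lambda\le X$ and $X\ge4|\zeta|^2$. If $|\xi|^2>4X$, then $|\xi+\zeta|\ge\frac34|\xi|$, so both factors in the denominator are at least $|\xi|^2/4$. Since $\sum_{\xi\ne0}|\xi|^{-4}$ converges,

$$|M_\zeta(\lambda)|\le\sum_{|\xi|^2\le4X}u_\lambda(|\xi|^2)\,u_\lambda(|\xi+\zeta|^2)+O(A_\lambda^{-2}).\tag{3}$$

Every term of this sum has $|\xi+\zeta|^2\le7X$.

## 3. The standard torus

Gauss's formula for the number of representations by three squares [G] and Siegel's bound for $L(1,\chi)$ [S] give

$$r(n)\gg_\varepsilon n^{1/2-\varepsilon}\qquad\text{for all positive integers }n\not\equiv0,4,7\pmod8.\tag{4}$$

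We also need Jarník's elementary bound [J], whose proof we include.

**Lemma.** *A circle of radius $\rho$ in $\mathbb R^3$ contains $O(1+\rho^{2/3})$ points of $\mathbb Z^3$.*

*Proof.* Three lattice points on the circle form a triangle of area at least $1/2$, because the cross product of two sides is a nonzero integer vector. This area is also the product of the three side lengths divided by $4\rho$. So an arc of length at most $\rho^{1/3}$ contains at most two lattice points. The circle is covered by $\lceil2\pi\rho^{2/3}\rceil$ such arcs. ∎

**Proof of Theorem 1.** We may assume that $\varepsilon<1/12$ and that $\lambda$ is large. Write $u=u_\lambda$ and $\theta=\lambda^{-1/12+\varepsilon/2}$.

The interval $(\lambda,\lambda+4]$ contains an integer $n\equiv1\pmod4$. By (4), this integer lies in $\mathcal N$, and

$$A_\lambda^2\ge r(n)/16\gg\lambda^{1/2-\varepsilon}.\tag{5}$$

From now on let $m,n$ range over $\mathcal N\cap[0,7\lambda]$, and put

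$$N(m,n)=\#\{\xi\in\mathbb Z^3:\ |\xi|^2=m,\ |\xi+\zeta|^2=n\}.$$

Then (3), with $X=\lambda$, gives

$$|M_\zeta(\lambda)|\le\sum_{m,n}N(m,n)\,u(m)u(n)+O(\theta^2).\tag{6}$$

The points counted by $N(m,n)$ lie on two spheres with different centres, hence on a circle of radius at most $\sqrt{7\lambda}$. By the Lemma, $N(m,n)\le C\lambda^{1/3}$ for an absolute constant $C$. Trivially, $N(m,n)$ is also at most $r(m)$ and at most $r(n)$. Therefore

$$N(m,n)\,u(m)u(n)\le v(m)v(n),\qquad\text{where}\quad v(n)=\min\big(r(n),C\lambda^{1/3}\big)^{1/2}\,u(n).$$

By (2) and (5) respectively,

$$v(n)\le1\qquad\text{and}\qquad v(n)\ll\frac{\theta}{|n-\lambda|}.$$

*All terms but one.* Let $n_*$ be an element of $\mathcal N$ nearest to $\lambda$, so that $|n_*-\lambda|\le4$. The other elements of $\mathcal N$ are integers at distance at least $1/2$ from $\lambda$. Hence

$$V:=\sum_{n\ne n_*}v(n)\ll\theta\log\lambda.$$

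The terms of (6) with $(m,n)\ne(n_*,n_*)$ therefore total at most $2V+V^2\ll\theta\log\lambda$.

*The remaining term.* This term is zero unless some $\xi\in\mathbb Z^3$ satisfies $|\xi|^2=|\xi+\zeta|^2=n_*$. Suppose there is such a $\xi$, and write $n_*=4^kn'$ with $4\nmid n'$.

If a sum of three squares is divisible by $4$, then all three squares are even. Applying this $k$ times shows that $\xi$ and $\xi+\zeta$ both lie in $2^k\mathbb Z^3$. So does their difference $\zeta\neq0$. Thus $2^k\le|\zeta|$, and $n'\gg\lambda$.

Since $n'=|2^{-k}\xi|^2$ is a sum of three squares, $n'\not\equiv7\pmod8$. So (4) gives $r(n_*)\ge r(n')\gg\lambda^{1/2-\varepsilon}$. By (2),

$$N(n_*,n_*)\,u(n_*)^2\le\frac{C\lambda^{1/3}}{r(n_*)}\ll\theta^2.$$

Altogether, $|M_\zeta(\lambda)|\ll\theta\log\lambda\ll\lambda^{-1/12+\varepsilon}$. ∎

**Remark.** Theorem 1 itself implies a lower bound of the same kind as (4). As $\lambda\to n\in\mathcal N$, we have $M_\zeta(\lambda)\to N(n,n)/r(n)$. For $\zeta=(0,0,2)$ and $n=x^2+y^2+1$, the point $\xi=(x,y,-1)$ shows that $N(n,n)\ge1$. So Theorem 1 forces $r(n)\gg n^{1/12-\varepsilon}$ for all such $n$.

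## 4. General tori

**Proof of Theorem 2.** Let $J$ be large, and write $X=n_J$, $u_j=u_{\lambda_j}$ and $A_j=A_{\lambda_j}$. The ball $|\xi|^2\le X$ contains $\asymp X^{3/2}$ lattice points, so $J\ll X^{3/2}$.

*Step 1: discard the long gaps.* Put $d_j=n_j-n_{j-1}$. By (1), $A_j\ge1/(n_j-\lambda_j)\ge1/d_j$. Since $d_1+\dots+d_J=X$, at most $X^{4/3}$ indices $j\le J$ have $d_j>X^{-1/3}$. For these we use $|M_\zeta(\lambda_j)|\le1$. The set $I$ of remaining indices satisfies

$$\sum_{j\in I}A_j^{-2}\le\sum_{j\in I}d_j^2\le X^{2/3}.\tag{7}$$

*Step 2: each frequency carries little total mass.* By (1), the closed interval with endpoints $\lambda_j$ and $n_i$ contains at least $\max(1,|i-j|)$ elements of $\mathcal N$. At each of them, $u_j$ is at least $u_j(n_i)$. So (2) gives $u_j(n_i)^2\le1/\max(1,|i-j|)$. Summing over $j$, we obtain

$$\sum_{j=1}^Ju_j(n)^2\ll\log X\qquad\text{uniformly in }n\in\mathcal N.\tag{8}$$

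*Step 3: distant frequencies interact weakly.* For $m,n\in\mathcal N$ put $P(m,n)=\sum_{j\in I}u_j(m)u_j(n)$. By Cauchy–Schwarz and (8), $P(m,n)\ll\log X$.

The triangle inequality $|m-n|\le|m-\lambda_j|+|n-\lambda_j|$ gives

$$|m-n|\,u_j(m)u_j(n)\le A_j^{-1}\big(u_j(m)+u_j(n)\big).$$

Sum over $j\in I$ and apply Cauchy–Schwarz with (7) and (8). This gives $|m-n|P(m,n)\ll X^{1/3}\log X$. Adding the two bounds,

$$P(m,n)\ll\frac{X^{1/3}\log X}{1+|m-n|}.\tag{9}$$

*Step 4: sum over the lattice.* Sum (3) over $j\in I$ and use (7) and (9):

$$\sum_{j\in I}|M_\zeta(\lambda_j)|\ll X^{2/3}+X^{1/3}\log X\sum_{|\xi|^2\le4X}\frac1{1+\big|2\xi\cdot\zeta+|\zeta|^2\big|}.$$

Choose a basis $b_1,b_2,b_3$ of $\mathcal L$ with $b_1\cdot\zeta\ne0$. Write $\xi=t_1b_1+t_2b_2+t_3b_3$, so that each $t_i$ is an integer of size $O(X^{1/2})$. There are $O(X)$ choices of $(t_2,t_3)$.

For each choice, as $t_1$ varies, $2\xi\cdot\zeta+|\zeta|^2$ runs through $O(X^{1/2})$ terms of an arithmetic progression with the fixed nonzero difference $2b_1\cdot\zeta$. These terms contribute $O(\log X)$ to the last sum, which is therefore $O(X\log X)$. Together with Step 1, this proves

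$$\sum_{j=1}^J|M_\zeta(\lambda_j)|\ll X^{4/3}\log^2X.$$

*Step 5: the usual extraction of a subsequence.* If the multiplicities are bounded, then $J\asymp X^{3/2}$, and the bound just proved is $O(J^{8/9}\log^2J)=o(J)$. Enumerate $\mathcal L\setminus\{0\}$ as $\zeta_1,\zeta_2,\dots$ and put

$$E_j=\sum_{l\ge1}2^{-l}|M_{\zeta_l}(\lambda_j)|,\qquad\delta_J=\sup_{K\ge J}\frac1K\sum_{j=1}^KE_j.$$

By dominated convergence, $\delta_J$ decreases to $0$. Let $S=\{j\ge1:E_j\le\sqrt{\delta_j}\}$. Every $j\le J$ outside $S$ has $E_j>\sqrt{\delta_J}$, so there are at most $J\sqrt{\delta_J}$ such indices. Thus $S$ has density one. Along $S$ we have $E_j\to0$, and hence $M_\zeta(\lambda_j)\to0$ for every $\zeta\ne0$. ∎
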